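# The exact spreading rate of the non-local cane toads equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the position of the front in the cane toads equation with unbounded motility and non-local competition. In the standard model the density tends to 1 behind, and to 0 ahead of, the point $\alpha^*t^{3/2}$, where $\alpha^*\approx1.315$. All level sets of the front therefore move at the rate predicted by Calvez, Henderson, Mirrahimi and Turanova. We prove the corresponding result for every regularly varying diffusivity of positive index. The rate is always strictly smaller than in the local model. We also identify the trait selected at each location.

## 1. Introduction

The cane toads equation [3, 6] describes a population structured by position $x\in\mathbb R$ and a motility trait $\theta>0$:

$$f_t=D(\theta)f_{xx}+f_{\theta\theta}+f(1-\rho),\qquad \rho(t,x)=\int_0^\infty f\,d\theta,\qquad f_\theta|_{\theta=0}=0. \tag{1.1}$$

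The standard model is $D(\theta)=1+\theta$. The equation has no comparison principle. The *local model*, in which $f(1-f)$ replaces $f(1-\rho)$, does have one.

### Previous results

For a bounded trait interval, spreading in (1.1) is well understood [5, 8, 16].

For unbounded traits and the standard $D$, the linearized equation predicts a front at $\frac43t^{3/2}$ [6]. Berestycki, Mouhot and Raoul [2] and Bouin, Henderson and Ryzhik [7] proved this for the local model. Henderson, Perthame and Souganidis [14] treated the local model with a general regularly varying $D$, and showed that the linearized equation again determines the front.

For (1.1) itself, with the standard $D$, [7] gives the upper bound $\frac43t^{3/2}$ and a smaller lower bound along a sequence of times. The best result I know is due to Calvez, Henderson, Mirrahimi and Turanova [9]. They found a constant $\alpha^*\approx1.315135$ such that, for front-like data,

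$$\liminf_{t\to\infty}\frac{\min\{x:\rho(t,x)\le 1/2\}}{t^{3/2}}\le\alpha^*,\qquad 
\limsup_{t\to\infty}\frac{\max\{x:\rho(t,x)\ge\delta\}}{t^{3/2}}\ge\alpha^*-\varepsilon$$

for every $\varepsilon>0$ and some $\delta=\delta(\varepsilon)>0$. As they point out, this allows the front to oscillate. It also allows the level $1/2$ to sit at $\frac54t^{3/2}$ while the level $1/10$ sits at $\frac43t^{3/2}$. On numerical evidence, they proposed that all level lines move like $\alpha^*t^{3/2}$.

### The result

Assume that $D$ is positive and locally Hölder continuous on $[0,\infty)$. As in [14], assume that for some $p>0$,

$$D_N(\theta):=D(N\theta)/D(N)\longrightarrow\theta^p\qquad(N\to\infty).$$

The initial datum satisfies $0\le f_0\le C_0$ and vanishes when $\theta>C_0$ or $x>C_0$. We treat two cases.

- *Localized data:* $f_0$ has compact support and positive integral. Put $S=\{0\}$.
- *Front-like data:* $\liminf_{x\to-\infty}\int_x^{x+1}\!\int_0^\infty f_0>0$. Put $S=(-\infty,0]$.

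Write $|x|_S=\operatorname{dist}(x,S)$, $\beta=1+p/2$ and $L(t)=t\sqrt{D(t)}$.

A *path* is an absolutely continuous curve $\gamma=(x,\theta)$ with $\theta\ge0$ and finite energy

$$K(\gamma)=\int\Big(\frac{\dot x^2}{4\theta^p}+\frac{\dot\theta^2}{4}\Big)ds\qquad(0/0=0).$$

Its energy on $[s,t]$ is denoted by $K_{s,t}(\gamma)$. A path on $[0,t]$ is *$a$-admissible* if $\gamma(0)=(0,0)$ and $x(s)\ge as^\beta$ for all $s\in[0,t]$. Define

$$\begin{aligned}\alpha&=\max\{a:\text{ some $a$-admissible path on $[0,1]$ has }K\le1\},\\
\alpha_{\rm loc}&=\max\{x(1):\ \gamma(0)=(0,0),\ K_{0,1}(\gamma)\le1\}.\end{aligned}$$

The number $\alpha_{\rm loc}$ is the constant of the local model in [14]. Lemma 2.1 shows that all paths attaining $\alpha$ have the same final trait $\theta(1)=:\eta>0$.

**Theorem.** *We have $0<\alpha<\alpha_{\rm loc}$. For every small $\varepsilon>0$ there is $c>0$ such that the following hold as $t\to\infty$.*

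**(a)** *$\rho(t,x)\le e^{-ct}$ whenever $|x|_S\ge(\alpha+\varepsilon)L(t)$.*

**(b)** *$\rho(t,x)\to1$ uniformly for $\varepsilon L(t)\le|x|_S\le(\alpha-\varepsilon)L(t)$. Moreover, $\rho\le1+o(1)$ uniformly for $|x|_S\ge\varepsilon L(t)$.*

**(c)** *For $\varepsilon L(t)\le|x|_S\le\alpha L(t)$,*

$$\int_{|\theta-\theta_*|>\varepsilon t}f(t,x,\theta)\,d\theta\le e^{-ct},\qquad\text{where }\ \theta_*=\eta\,t\Big(\frac{|x|_S}{\alpha L(t)}\Big)^{1/\beta}.$$

*In addition:*

**(d)** *$\rho\le C\log(2+t)$ everywhere. As $N\to\infty$, $\rho(Nt,L(N)x)\to\mathbf 1_{\{|x|_S<\alpha t^\beta\}}$ locally in measure on $(0,\infty)\times\mathbb R$.*

In particular, for every level $m\in(0,1)$,

$$\lim_{t\to\infty}\frac{\max\{x:\rho(t,x)\ge m\}}{t\sqrt{D(t)}}=\alpha .$$

For $p=1$ we have $\alpha=\alpha^*$. Indeed, [9] defines $\alpha^*$ as the supremum of the $a\le4/3$ for which a path from $(0,0)$ with $x(1)=a$ satisfies $K+|\{s:x(s)<as^{3/2}\}|\le1$. It also proves that the minimizers of this functional are $a$-admissible. We use [9] only for this identification and for the numerical value.

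Within distance $o(L(t))$ of $S$, far behind the front, the only pointwise claim is the logarithmic bound. A uniform bound and uniform convergence in that region remain open.

### Method

The large-deviation scaling goes back to Freidlin [13] and Evans and Souganidis [12]. The idea that the front is an obstacle for the optimal paths comes from [9]. The main new steps are the following.

1. We prove a priori bounds on $\rho$, which give compactness at the exponential scale (§§3–4).
2. We show that a narrow gap of low density cannot travel through the invaded region (§§5–6). Such a gap would be invisible at the large scale, but a lineage following it would grow exponentially.
3. We use a rigidity argument in place of the comparison principle (§7). If $a\le b$ are the extreme normalized positions of a limiting front, then $ab\ge\alpha^2$, while $a<b$ would force $ab<\alpha^2$.

### Standard facts used

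We extend $f$ and $D$ evenly in $\theta$. Picard iteration in $\rho$ on the Feynman–Kac formula gives a unique global solution with $\rho$ bounded on bounded time intervals. It is positive and classical for $t>0$.

- **Regular variation** [4, §1.5]. The convergence $D_N\to\theta^p$ is uniform on bounded subsets of $[0,\infty)$, and $D(\theta)=\theta^{p+o(1)}$ at infinity. Hence $D(\theta')\le CD(\theta)$ for $0\le\theta'\le2\theta+2$.
- **Parabolic estimates** [1, 15]. Consider a uniformly parabolic equation in divergence form with bounded measurable coefficients, including a zeroth-order term. Nonnegative solutions satisfy the Harnack inequality and interior Hölder estimates. Nonnegative subsolutions are locally bounded by a constant times their mean.
- **Laplace upper bound** (Schilder's theorem and the proof of [11, Lemma 4.3.6]). Let $B$ be a Brownian motion. Let $\Phi_N$ be functionals, uniformly bounded above, with $\limsup\Phi_N(\omega_N)\le\Phi(\omega)$ whenever $\omega_N\to\omega$ locally uniformly. Then
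$$\limsup N^{-1}\log\mathbb E\,e^{N\Phi_N(\sqrt{2/N}B)}\le\sup_\omega\Big(\Phi(\omega)-\tfrac14\int|\dot\omega|^2\Big).$$

Throughout, $r=1-\rho$ and $\Gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$.

## 2. Paths

Paths with bounded energy and one bounded endpoint are precompact in the uniform topology, and $K$ is lower semicontinuous.

The scaling $(s,x,\theta)\mapsto(\lambda s,\mu^\beta x,\mu\theta)$ multiplies $K$ by $\mu^2/\lambda$. The path $(s^\beta,s)$ has finite energy on $[0,1]$. Hence $0<\alpha<\infty$, and

$$\min\{K(\gamma):\gamma\text{ is $a$-admissible on }[0,t]\}=t\,(a/\alpha)^{2/\beta}. \tag{2.1}$$

Suppose a path of duration $h$ has $K\le h$ and has trait $0$ at one end. Its length in the metric $\theta^{-p}dx^2+d\theta^2$ is at most $2h$. At arclength $\sigma$ from that end, $\theta\le\sigma$. Its displacement therefore satisfies

$$|\Delta x|\le\int_0^{2h}\sigma^{p/2}d\sigma=\bar\alpha h^\beta,\qquad\bar\alpha:=2^\beta/\beta. \tag{2.2}$$

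**Lemma 2.1.** *Every minimizer in (2.1) satisfies $x(s)<x(t)=at^\beta$ for $s<t$. All minimizers have the same final trait, which is positive. Moreover, $\alpha<\alpha_{\rm loc}$.*

*Proof.* Replace $\theta$ by its running maximum, and $x$ by its running maximum truncated at $at^\beta$. This preserves admissibility, and it lowers the energy unless it changes nothing. So both coordinates of a minimizer are nondecreasing, $x(t)=at^\beta$, and $\theta(t)>0$.

Suppose $x$ first reaches $at^\beta$ at a time $s^*<t$. By minimality the path is constant afterwards. Choose $s'<s^*<s''<t$ with $x(s')\ge a(s'')^\beta$. Stretching the piece on $[s',s^*]$ over $[s',s'']$ preserves admissibility and lowers the energy, a contradiction.

Let $\gamma_1,\gamma_2$ be minimizers. There are nondecreasing maps $t_1,t_2$ of $[0,t]$ onto itself with $t_1(\sigma)+t_2(\sigma)=2\sigma$ and $x_1\circ t_1=x_2\circ t_2=:x$. This is clear if the $x_i$ are strictly increasing. In general, apply it to $x_i(s)+\varepsilon s$ and let $\varepsilon\to0$, using that the $t_i$ are 2-Lipschitz. With $\vartheta_i=\theta_i\circ t_i$,

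$$K(\gamma_i)=\int_0^t\frac{(x')^2\vartheta_i^{-p}+(\vartheta_i')^2}{4t_i'}\,d\sigma .$$

The path $(x,(\vartheta_1+\vartheta_2)/2)$ is admissible because $\max(t_1,t_2)\ge\sigma$. The function $(\zeta,v)\mapsto\zeta^2/v$ is convex, and $(\vartheta,v)\mapsto\vartheta^{-p}v^{-1}$ is strictly convex. Minimality therefore forces $\vartheta_1=\vartheta_2$ almost everywhere on $\{x'>0\}$. By the first assertion, this set has positive measure in every neighbourhood of $t$. Hence $\theta_1(t)=\theta_2(t)$.

If $\alpha=\alpha_{\rm loc}$, a minimizer with $a=\alpha$ and $t=1$ maximizes $x(1)$ subject to $K\le1$. With $\theta$ fixed, equality in the Cauchy–Schwarz inequality gives $\dot x=\lambda\theta^p$ for a constant $\lambda$. Finite energy gives $\theta(s)=o(\sqrt s)$ as $s\to0$. Thus $x(s)=o(s^\beta)$, contradicting admissibility. ∎

The next lemma shows that it never pays to fall behind the obstacle. No penalty is charged at $x=0$, because we will have no information on competition along paths in $S$.

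**Lemma 2.2.** *Let $0<a\le\bar\alpha$. Let $\gamma$ be a path on $[0,1]$ with $\gamma(0)=(0,0)$, $x\ge0$, $x(1)\ge a$, and $K_{s,1}(\gamma)\le1-s$ for all $s$. If $\gamma$ is not $a$-admissible, there is an $a$-admissible path $\tilde\gamma$ with $\tilde x(1)=x(1)$ and*

$$K(\tilde\gamma)<K(\gamma)+|\{s:0<x(s)<as^\beta\}|.$$

*Proof.* Replace $\theta$ by the least concave majorant of its running maximum. This increases neither $\int\dot\theta^2$ nor the function $B:=|\dot x|/(2\theta^{p/2})$. By Cauchy–Schwarz, $\int_s^1B\le1-s$ for all $s$. Put

$$X(s)=as^\beta,\qquad A=\frac{\dot X}{2\theta^{p/2}}=\frac{\beta a}2\Big(\frac s\theta\Big)^{p/2}.$$

Since $\theta$ is concave, $A$ is nondecreasing.

We claim that $A(s)\le1$ whenever $x(s)<X(s)$. Otherwise

$$X(1)-X(s)<x(1)-x(s)\le\int_s^1\dot X\,\frac BA\le\int_s^1\dot XB\le\int_s^1\dot X,$$

which is absurd. The last inequality holds because $\dot X$ is nonnegative and nondecreasing, and $\int_{s'}^1(B-1)\le0$ for every $s'$.

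Let $s_0$ be the last zero of $x$, and let $s_1$ be the first time in $[s_0,1]$ at which $x\ge X$.

*On $[s_1,1]$,* take $\tilde\gamma=(\max(x,X),\theta)$. With $E=\{s>s_1:x<X\}$, the energy changes by $\int_E(A^2-B^2)$. This is strictly less than $|E|$ if $E\ne\emptyset$. If $s_1=0$, we are done.

*On $[0,s_1]$,* with $s_1>0$, put $v_1=\theta(s_1)/s_1$. Since $B^2+1\ge2B$ and $\theta$ is nondecreasing,

$$K_{0,s_1}(\gamma)+(s_1-s_0)\ge\frac{s_1v_1^2}4+\int_{s_0}^{s_1}2B\ge\frac{s_1v_1^2}4+as_1v_1^{-p/2}. \tag{2.3}$$

Take $\tilde\gamma(s)=(X(s),sv(s))$, where $v^\beta=v_1^\beta+\beta^2a\log(s_1/s)$. Then $s\dot v=-\beta av^{-p/2}$ and $(v+s\dot v)^2=\frac{d}{ds}(sv^2)+s^2\dot v^2$. Put $\lambda=\beta^2av_1^{-\beta}$ and substitute $s=s_1e^{-\xi}$. This gives

$$K_{0,s_1}(\tilde\gamma)=\frac{s_1v_1^2}4+\frac{\beta^2a^2}2s_1v_1^{-p}\int_0^\infty(1+\lambda\xi)^{-2(1-1/\beta)}e^{-\xi}\,d\xi .$$

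By Hölder's inequality the integral is strictly less than $\lambda^{-1+1/\beta}\beta^{-1/\beta}$. So the second term is strictly less than $\frac12(\beta a)^{1/\beta}as_1v_1^{-p/2}$. Since $\beta a\le2^\beta$, comparison with (2.3) finishes the proof. ∎

## 3. A priori bounds

Since $\rho\ge0$, comparison with the heat equation in $\theta$ gives $f\le C_0\exp\big(t-(\theta-C_0)_+^2/4t\big)$. Consequently,

$$\int_{4\tau}^\infty(1+D)f(t,x,\theta)\,d\theta\le Ce^{-\tau}\qquad\text{for }\tau\ge\max(t,1). \tag{3.1}$$

The function $e^{-t}f$ is a subsolution for the divergence-form operator $\mathcal L=D\partial_x^2+\partial_\theta^2$. Rescaling $x$ by $\sqrt{D(\theta)}$ gives, for $t\ge1$,

$$f(t,x,\theta)\le\frac C{\sqrt{D(\theta)}}\int_{t-1}^t\int_{|y-x|\le\sqrt{D(\theta)}}\int_{|\vartheta-\theta|\le1}f(s,y,\vartheta)\,d\vartheta\,dy\,ds . \tag{3.2}$$

**Lemma 3.1.**

(i) *We have $f\le C$, and $\int_\Lambda^{2\Lambda}f\,d\theta\le C$ for all $\Lambda\ge1$. Hence $\rho\le C\log(2+t)$.*

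(ii) *Fix $\tau\ge1$. As $N\to\infty$, $\Gamma_v*\rho(t,\cdot)\le1+o(1)$, uniformly for $\sqrt N\le t\le\tau N$ and $v\ge\sqrt N\,D(N)$.*

*Proof.* (i) Let $\chi$ be a smooth cutoff, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\ell=\sqrt{D(\Lambda)}$ and $\psi=\chi((x-x_0)/\ell)\chi(\theta/\Lambda)$, so that $|\mathcal L\psi^4|\le C\psi^2$. Integrating over $x\in\mathbb R$ and $\theta>0$, set

$$U=\ell^{-1}\iint f\psi^4,\qquad Q=\ell^{-1}\iint f\rho\,\psi^4 .$$

Since $\int(f/\rho)\,d\theta=1$, Cauchy–Schwarz gives $\ell^{-1}\iint f\psi^2\le2\sqrt Q$. Thus $U'+U\le C\sqrt Q-Q\le C$. So $U\le C$, uniformly in $t$, $x_0$ and $\Lambda$.

Insert this bound, with $3\Lambda$ in place of $\Lambda$, into (3.2), first pointwise and then after integrating over $\theta\in[\Lambda,2\Lambda]$. This proves the first two assertions for $t\ge1$. For $t\le1$ they follow from the Gaussian bound above. Summing over dyadic $\Lambda$ and using (3.1) bounds $\rho$.

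(ii) Let $\phi(x)=(\pi\ell)^{-1}\operatorname{sech}(x/\ell)$, now with $\ell^2=N^{1/4}D(N)$. Then $\int\phi=1$ and $|\phi''|\le\phi/\ell^2$. We have

$$\rho_t=\Big(\int Df\,d\theta\Big)_{xx}+\rho-\rho^2. \tag{3.3}$$

By (3.1) and Jensen's inequality, $\bar\rho=\phi*\rho$ satisfies

$$\bar\rho_t\le(1+CN^{-1/4})\bar\rho-\bar\rho^2+Ce^{-N}\qquad(t\le\tau N).$$

Hence $\bar\rho\le1+o(1)$ for $\sqrt N\le t\le\tau N$. Jensen's inequality also gives $\Gamma_v*\phi\ge\exp(\phi*\log\Gamma_v)\ge e^{-C\ell^2/v}\,\Gamma_v$, and (ii) follows. ∎

## 4. The large-deviation limit

Set

$$f^N(t,x,\theta)=f(Nt,L(N)x,N\theta),\qquad\rho^N(t,x)=\rho(Nt,L(N)x),\qquad u^N=-\tfrac1N\log f^N,$$

and $r^N=1-\rho^N$. Then $f^N_t=N^{-1}(D_Nf^N_{xx}+f^N_{\theta\theta})+Nr^Nf^N$. The associated diffusion, started at $z=(x,\theta)$, is

$$\Theta_\sigma=\theta+\sqrt{2/N}\,B_\sigma,\qquad X_\sigma=x+\sqrt{2/N}\,\tilde B\Big(\int_0^\sigma D_N(\Theta)\Big), \tag{4.1}$$

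with $B,\tilde B$ independent Brownian motions. The Feynman–Kac formula reads

$$f^N(t,z)=\mathbb E\Big[f^N(s,X_{t-s},\Theta_{t-s})\exp\Big(N\int_0^{t-s}r^N(t-\sigma,X_\sigma)\,d\sigma\Big)\Big]. \tag{4.2}$$

Take any sequence $N\to\infty$. By compactness of Γ-convergence [10, Theorem 8.5], there are a subsequence and a lower semicontinuous function $u$ on $\{t>0,\ \theta\ge0\}$ with two properties:

- $\liminf u^N(P_N)\ge u(P)$ whenever $P_N\to P$;
- every $P$ has a *recovery sequence* $P_N\to P$ with $u^N(P_N)\to u(P)$.

Fix this subsequence. Lemma 3.1 gives $u\ge0$. Define $u(0,\cdot)$ to be $0$ on $S\times\{0\}$ and $+\infty$ elsewhere. Then $\liminf u^N(0,z_N)\ge u(0,z)$ whenever $z_N\to z$.

For a set $\mathcal O$ in the $(t,x)$-plane, let $J_{s,t}(\gamma,\mathcal O)=|\{\sigma\in[s,t]:(\sigma,x(\sigma))\in\mathcal O\}|$ be the time that $\gamma$ spends in $\mathcal O$.

**Lemma 4.1.** *Let $\mathcal F$ be an open set, possibly empty, on which $\rho^N\to0$ locally uniformly. Let $\gamma$ be a path on $[t_1,t_2]$, where $0\le t_1<t_2$. If $(t_2^N,z_2^N)\to(t_2,\gamma(t_2))$, then*

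$$\limsup u^N(t_2^N,z_2^N)\le u(t_1,\gamma(t_1))+K(\gamma)-J_{t_1,t_2}(\gamma,\mathcal F).$$

*Proof.* We may assume that $x$ is constant near both ends and that $\theta(s)\ge c\min(s-t_1,t_2-s)$. To arrange this, run $\gamma$ slightly faster with short pauses at both ends, and add $c\min(s-t_1,t_2-s)$ to $\theta$. The energy increases arbitrarily little, and $J(\cdot,\mathcal F)$ is lower semicontinuous.

Let $(t_1^N,z_1^N)\to(t_1,\gamma(t_1))$, with nonnegative times and traits. Let $k^N$ be the fundamental solution of the linear equation for $f^N$, from $(t_1^N,z_1^N)$ to $(t_2^N,z_2^N)$. We claim that

$$\liminf N^{-1}\log k^N\ge-K(\gamma)+J_{t_1,t_2}(\gamma,\mathcal F). \tag{4.3}$$

Adjust $\gamma$ to a path $(x^N,\theta^N)$ joining these two points. Use an affine time change, an affine correction of $\theta$, and a correction of $x$ whose derivative is supported in the middle third. The two properties above persist with uniform constants, and the energies converge.

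The generator is symmetric. So $k^N$ is the integral of $\exp(N\int r^N(s,X_s)\,ds)$ against the unnormalized law of the diffusion pinned at the two points. By the Cameron–Martin formula and Jensen's inequality, the symmetric tube $\{\sup|\Theta-\theta^N|\le N^{-1/2}\}$ has pinned measure at least $c\exp(-\frac N4\int|\dot\theta^N|^2)$.

Given $\Theta$ in this tube, $X$ is Gaussian. By the same two tools, the integral over $X$ is at least

$$c\exp\Big(-N\int\frac{|\dot x^N|^2}{4D_N(\Theta)}\,ds+N\int\big(1-\mathbb E\,\rho^N(s,x^N(s)+b_s)\big)ds\Big),$$

where $b$ is the centred Brownian bridge with clock $\frac2N\int D_N(\Theta)$. The following estimates are uniform over the tube.

The first integral converges to $\int\dot x^2/(4\theta^p)$. In the second, times within $(\log N)^{-2}$ of the ends contribute $o(1)$, because $\rho^N\le C\log N$. At all other times, the lower bound on $\theta$ and $D(\theta)=\theta^{p+o(1)}$ give

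$$N^{-1-o(1)}\le\operatorname{Var}b_s\le C/N .$$

In the original space variable this variance is $N^{1-o(1)}D(N)$. So Lemma 3.1(ii) bounds the expectation by $1+o(1)$. If $(s,x(s))\in\mathcal F$, the expectation tends to $0$. This proves (4.3).

Finally, there are times $t_1^N\to t_1$ and boxes shrinking to $\gamma(t_1)$ on which $f^N(t_1^N,\cdot)$ has mass at least $\exp(-Nu(t_1,\gamma(t_1))-o(N))$. For $t_1>0$, apply (3.2) along a recovery sequence. For $t_1=0$, use the assumption on $f_0$. Integrating (4.3) over these boxes proves the lemma. ∎

In particular, $u$ is finite for $t>0$.

**Definition.** An open set $\Omega\subset(0,\infty)\times\mathbb R$ is *saturated* if, for every compact $\mathcal C\subset\Omega$, every $\varepsilon>0$ and every $A\ge1$, there is $R\ge1$ such that for all large $N$,

$$\frac1R\int_{-R}^R\ \sup_{|y|\le AR}\Big|r^N\Big(t+\frac sN,\,x+\frac yN\Big)\Big|\,ds\le\varepsilon\qquad\text{for all }(t,x)\in\mathcal C. \tag{4.4}$$

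The empty set is saturated.

**Lemma 4.2.** *Let $\Omega$ be saturated. For every $t>0$ and every $z$, there is a path $\gamma$ on $[0,t]$ ending at $z$ such that*

$$u(t,z)\ge u(s,\gamma(s))+K_{s,t}(\gamma)-J_{s,t}(\gamma,\Omega^c)\qquad\text{for all }s\in[0,t]. \tag{4.5}$$

*In particular, $\gamma(0)\in S\times\{0\}$.*

*Proof.* First fix $s<t$, an open set $\mathcal O$ with compact closure in $\Omega$, and $\varepsilon>0$. Apply (4.2) along a recovery sequence $(t^N,z^N)$ for $(t,z)$. We claim that for every $Q$, outside an event of probability $O(e^{-QN})$,

$$\int_0^{t^N-s}r^N(t^N-\sigma,X_\sigma)\,d\sigma\le\big|\{\sigma\le t^N-s:(t^N-\sigma,X_\sigma)\notin\mathcal O\}\big|+(t+2)\varepsilon. \tag{4.6}$$

Choose $\Lambda$ with $\mathbb P(\sup|\Theta|>\Lambda)\le e^{-QN}$, and condition on a trajectory $\Theta$ bounded by $\Lambda$. Cut time into blocks of length $R/N$. Call a block *fast* if the oscillation of $X$ on it exceeds $AR/N$. These events are conditionally independent, and each has probability at most $4e^{-c_\Lambda A^2R}$. So the probability that more than $\varepsilon N/R$ blocks are fast is at most

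$$2^{(t+1)N/R}\big(4e^{-c_\Lambda A^2R}\big)^{\varepsilon N/R}.$$

This is at most $e^{-QN}$ for some large $A$ that does not depend on $R\ge1$. Now take $R$ from (4.4), with $\mathcal C=\overline{\mathcal O}$. A block that is not fast, and during which the path visits $\mathcal O$, contributes at most $\varepsilon R/N$ to the integral. On all other blocks use $r^N\le1$. This proves (4.6).

The integrand in (4.2) is at most $Ce^{N(t+1)}$, so the exceptional event is negligible. Apply the Laplace upper bound to $(B,\tilde B)$. The maps in (4.1) converge along convergent sequences, and the energy $K$ of the limiting path $(X,|\Theta|)$ is at most the Brownian action. After reversing time we obtain

$$u(t,z)\ge\inf_{\gamma(t)=z}\big[u(s,\gamma(s))+K_{s,t}(\gamma)-J_{s,t}(\gamma,\mathcal O^c)\big]-(t+2)\varepsilon .$$

The bracket is lower semicontinuous in $\gamma$ and nondecreasing in $\mathcal O$. Its near-minimizers have bounded energy. Letting $\varepsilon\to0$ and $\mathcal O\uparrow\Omega$ gives a path satisfying (4.5) for this one value of $s$.

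Concatenate such paths backwards along the dyadic partitions of $[0,t]$. The resulting paths satisfy (4.5) at the partition points and have energy at most $u(t,z)+t$. A subsequential limit satisfies (4.5) at all dyadic points, and then at all $s$ by lower semicontinuity. ∎

### The invasion time

Apply Lemma 4.1, with $\mathcal F=\emptyset$, to the part on $[s,t]$ of the path given by Lemma 4.2 with $\Omega=\emptyset$. For every sequence $P_N\to(t,z)$ this gives $\limsup u^N(P_N)\le u(t,z)+t-s$. Let $s\uparrow t$. It follows that **$u^N\to u$ locally uniformly for $t>0$, and $u$ is continuous there.**

The Gaussian bound gives $u\ge\theta^2/4t-t$. So $m(t,x)=\min_\theta u(t,x,\theta)$ is continuous, and by (3.1),

$$N^{-1}\log\rho^N\to-m\quad\text{locally uniformly.} \tag{4.7}$$

Define the *invasion time* $T(x)=\inf\{t>0:m(t,x)=0\}$. Apply Lemma 4.1 to constant paths, with $\mathcal F=\{m>0\}$. It shows that $m$ is nonincreasing in $t$, and that it decreases at rate at least 1 while positive. Hence

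$$\{m>0\}=\{t<T(x)\},\qquad T(x)=\inf_{t>0}\big(t+m(t,x)\big).$$

In particular, $T$ is finite and upper semicontinuous, so $\{t>T(x)\}$ is open. If $m(t,x)=0$, then (4.5) and (2.2) give $|x|_S\le\bar\alpha t^\beta$. Thus

$$|x|_S\le\bar\alpha\,T(x)^\beta. \tag{4.8}$$

Finally, every path on $[t_1,t_2]$ satisfies

$$u(t_2,\gamma(t_2))\le u(t_1,\gamma(t_1))+K(\gamma)-J_{t_1,t_2}\big(\gamma,\{t\le T(x)\}\big). \tag{4.9}$$

To see this, compress time towards $t_1$ by a factor $\lambda<1$. Points of the path with $t_1<t\le T(x)$ move into $\{t<T(x)\}$. Apply Lemma 4.1 and let $\lambda\uparrow1$.

## 5. There are no travelling gaps

Several traits might coexist behind the front, so a local limit of $\rho$ need not solve a closed equation. We work with two properties that every local limit retains.

A *profile with constant $M$* is a pair $(\rho,h)$ of uniformly Hölder functions $\mathbb R^2\to[0,M]$ with the following properties, where $r=1-\rho$.

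**(E1)** $\rho_t=h_{xx}+\rho r$ in the sense of distributions.

**(E2)** For all $t_1<t_2$ and every positive, continuous, exponentially decaying function $\psi$,

$$\int\rho(t_2,x)\psi(x)\,dx\ge\int\rho(t_1,y)\min_{d\in[1/M,M]}\Psi_d(t_1,y)\,dy .$$

Here $\Psi_d(t_1,y)=\mathbb E\big[\psi(Y_{t_2})\exp\int_{t_1}^{t_2}r(\sigma,Y_\sigma)\,d\sigma\big]$, where $Y$ has generator $d\,\partial_x^2$ and $Y_{t_1}=y$.

**Proposition 5.1.** *Uniformly over all profiles with constant $M$ and $\rho\ge1/M$,*

$$\frac1R\iint_{[-R,R]^2}(1-\rho)^2\,dx\,dt\longrightarrow0\qquad(R\to\infty).$$

The normalization is $1/R$ rather than $1/R^2$. So the proposition excludes even a single gap of unit width crossing the square.

*Proof.* Constants depend only on $M$, and $d$ ranges over $[1/M,M]$. Replace $\rho,h,r$ by their values at $(R^2t,Rx)$, and put $q=R^2r$ and $\nu=R^2r^2$. Then (E2) holds with $q$ in place of $r$, and (E1) becomes

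$$q=\nu-r_t-h_{xx}.$$

Let $\kappa_\sigma$ be a family of Gaussian kernels with $\partial_\sigma\kappa=\lambda\kappa''$, where $\lambda\ge0$. Integration by parts gives

$$I_\kappa(a,b):=\int_a^b\kappa_\sigma*q(\sigma)\,d\sigma=\int_a^b\kappa*\nu\,d\sigma-\big[\kappa*r\big]_a^b+\int_a^b\kappa''*(\lambda r-h)\,d\sigma . \tag{5.1}$$

By Hölder continuity, this remains valid when $\kappa_a$ is a Dirac mass.

**Step 1: a solution with bounded logarithmic energy.** Take $t_2=1$ and $\psi=\operatorname{sech}$ in (E2), and put $W_d=\log\Psi_d$. Then

$$q=-\partial_tW_d-d\,\partial_x^2W_d-d\,(\partial_xW_d)^2. \tag{5.2}$$

For fixed $R$, the potential $q$ is bounded. So $W_d-\log\psi$ and $\partial_xW_d$ are bounded on bounded time intervals, which justifies the integrations below.

Define $\mathcal T_dg(t)=\int_t^1\Gamma''_{d(\sigma-t)}*g(\sigma)\,d\sigma$, and let $\mathcal Q=[-3,-2]\times[-1,1]$. At every point $(t,y)\in\mathcal Q$, Duhamel's formula and (5.1) give

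$$\int_t^1\Gamma_{d(\sigma-t)}*\big(d(\partial_xW_d)^2+\nu\big)\,d\sigma\le W_d+M|\mathcal T_dr|+|\mathcal T_dh|+C. \tag{5.3}$$

We claim that for bounded Hölder functions $g$,

$$\iint_{\mathcal Q}\sup_d|\mathcal T_dg|^2\le C\|g\|_\infty^2. \tag{5.4}$$

Split $g$ with a smooth cutoff in $x$. The part supported in $\{|x|\ge2\}$ contributes at most $C\|g\|_\infty$ pointwise on $\mathcal Q$. For the compactly supported part, take the Fourier transform in $x$. The time kernel $\xi^2e^{-d\xi^2\tau}$ and its $d$-derivative have $L^1(d\tau)$ norms $1/d$ and $1/d^2$. By Young's inequality and Plancherel's theorem, $\mathcal T_d$ and $\partial_d\mathcal T_d$ are bounded on $L^2$. The fundamental theorem of calculus in $d$ then gives (5.4).

By (E2) and $\rho\ge1/M$, we also have $\iint_{\mathcal Q}\min_de^{W_d}\le C$. Chebyshev's inequality now gives a point of $\mathcal Q$ and a value $d_*$ for which the right side of (5.3) is at most $C$. Write $W=W_{d_*}$. For $\sigma\in[-1,1]$, the kernel in (5.3) is at least $c\,w(x)$, where $w(x)=e^{-C_1x^2}$. Therefore

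$$\int_{-1}^1\mathcal E(\sigma)\,d\sigma\le C,\qquad\text{where }\ \mathcal E(\sigma)=\int(W_x^2+\nu)(\sigma,x)\,w(x)\,dx. \tag{5.5}$$

**Step 2: a time scale with little energy.** Fix a small $\varepsilon>0$. The intervals $[-2s,-\varepsilon s]$, for $s=\varepsilon^2,\varepsilon^4,\varepsilon^6,\dots$, are disjoint. By (5.5), there are $s_0=s_0(\varepsilon,M)>0$ and $s\in[s_0,\varepsilon^2]$ with

$$\int_{-2s}^{-\varepsilon s}\mathcal E\le\varepsilon^4. \tag{5.6}$$

Let $\langle\cdot\rangle$ denote the average over

$$t_1\in[-2s,-s],\qquad t'\in[-2\varepsilon s,-\varepsilon s],\qquad t_2\in[\varepsilon s,2\varepsilon s].$$

From now on $\psi=w^2$. Write $F\simeq\tilde F$ if $\big\langle\int\sup_d|F-\tilde F|\,\psi\,dy\big\rangle\le C\varepsilon$ whenever $R\ge R_0(\varepsilon,M)$.

We use two kernels:

$$k_\sigma=\Gamma_{d(\sigma-t_1)}\quad(\lambda=d),\qquad G=\Gamma_{s/\varepsilon}\quad(\lambda=0).$$

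For small $\tau$ we have $\Gamma_\tau*\psi\le w$. Also $\Gamma_{d\tau}+\sqrt\tau\,|\Gamma'_{d\tau}|\le C\Gamma_{2M\tau}$. Hence, for $\kappa=k$ or $G$ and $t_1<\sigma\le t_2$,

$$\int\sup_d\Big(|\kappa_\sigma*g|+\sqrt{\sigma-t_1}\,|\kappa_\sigma'*g|\Big)\psi\,dy\le C\int|g|\,w\,dx. \tag{5.7}$$

By (5.5), for each $\sigma\in\{t_1,t',t_2\}$,

$$\Big\langle\int|r(\sigma)|\,w\Big\rangle\le CR^{-1}(\varepsilon s_0)^{-1/2}. \tag{5.8}$$

So the boundary terms in (5.1) at these times are $\simeq0$. Moreover, $\|k_\sigma''\|_1\le C/s$ on $[t',t_2]$, an interval of length at most $4\varepsilon s$. Likewise $\|G''\|_1\le C\varepsilon/s$, and $t'-t_1\le2s$. Thus (5.1) gives

$$I_k(t',t_2)\simeq\int_{t'}^{t_2}k*\nu\,d\sigma,\qquad I_G(t_1,t')\simeq\int_{t_1}^{t'}G*\nu\,d\sigma\ \ge0. \tag{5.9}$$

**Step 3: the two kernels give the same result on $[t_1,t']$.** By (5.2),

$$I_\kappa(t_1,t')=-\big[\kappa*W\big]_{t_1}^{t'}+\int_{t_1}^{t'}\big((\lambda-d_*)\kappa'*W_x-d_*\kappa*W_x^2\big)\,d\sigma .$$

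For both kernels the last integral is $\simeq0$. Indeed, by (5.7) and (5.6), its averaged norm is at most

$$C\Big\langle\int_{t_1}^{t'}\Big(\frac{\mathcal E^{1/2}}{\sqrt{\sigma-t_1}}+\mathcal E\Big)d\sigma\Big\rangle\le\frac C{\sqrt s}\int_{-2s}^{-\varepsilon s}\mathcal E^{1/2}+C\varepsilon^4\le C\varepsilon^2 .$$

For $\sigma\in\{t_1,t'\}$, the heat equation for $\Gamma_\tau$ gives

$$|(k_\sigma-G)*W(\sigma)|\le\int_0^{s/\varepsilon}|\Gamma_\tau'|*|W_x(\sigma)|\,d\tau .$$

The integral of the right side against $\psi$ is at most $C(s/\varepsilon)^{1/2}\mathcal E(\sigma)^{1/2}$. By (5.6), $\langle\mathcal E(\sigma)\rangle\le\varepsilon^3/s$, so its average is at most $C\varepsilon$. Therefore

$$I_k(t_1,t')\simeq I_G(t_1,t'). \tag{5.10}$$

**Step 4: mass balance.** On $[t',t_2]$ we have $k_\sigma\ge c\,\Gamma_{s/(2M)}$. By (5.9) and (5.10), there is a function $F\ge0$, independent of $d$ and with $F\simeq0$, such that for every $d$,

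$$I_k(t_1,t_2)\ge c\int_{-\varepsilon s}^{\varepsilon s}\Gamma_{s/(2M)}*\nu\,d\sigma-F .$$

Now apply (E2) on $[t_1,t_2]$ with $\psi=w^2$. Since $\log\psi$ is quadratic, Jensen's inequality gives

$$\Psi_d(t_1,\cdot)\ge\exp\big(k_{t_2}*\log\psi+I_k(t_1,t_2)\big)\ge\psi\,\big(1+I_k(t_1,t_2)-Cs\big).$$

We have $1/M\le\rho\le M$, and $\Gamma_{s/(2M)}*\psi\ge c$ on $[-1,1]$. Hence

$$c\int_{-\varepsilon s}^{\varepsilon s}\int_{-1}^1\nu\le\int\big(r(t_1)-r(t_2)\big)\psi+M\int F\psi+Cs .$$

By (5.8), the average of the right side is at most $C\varepsilon$. In the original variables, this says that for all large $R$,

$$\frac1R\int_{|t|\le\varepsilon s_0R^2}\int_{|x|\le R}r^2\le C\varepsilon .$$

Since $\varepsilon s_0R^2\ge R$ for large $R$, the proposition follows. ∎

## 6. Local limits

Let $\mathcal G=\{(t,x):t>0,\ u(t,x,0)>0\}$. This is the open set where slow individuals are exponentially rare. Put

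$$\Omega=\mathcal G\cap\{t>T(x)\}.$$

**Lemma 6.1.** *Let $\mathcal C\subset\mathcal G$ be compact, and let $(t_N,x_N)\in\mathcal C$.*

(i) *Along a subsequence, the functions $(s,y)\mapsto\rho^N(t_N+s/N,\,x_N+y/N)$ converge locally uniformly to the first component of a profile $(\rho_\infty,h_\infty)$. The constant $M$ and the Hölder bounds can be chosen independently of the sequence in $\mathcal C$.*

(ii) *If $\mathcal C\subset\Omega$, then $M$ can be chosen so that $\rho_\infty\ge1/M$.*

(iii) *If $(t_N,x_N)\to(t,x)$ and $u(t,x,\theta)>0$ for all $\theta\ne\vartheta$, then $h_\infty=\vartheta^p\rho_\infty$.*

*Proof.* (i) By the locally uniform convergence of $u^N$ and (3.1), there are $\delta,c>0$ such that, on a neighbourhood of $\mathcal C$ and for large $N$,

$$N\int_{\theta\in(0,\infty)\setminus[\delta,1/\delta]}(1+D_N)f^N\,d\theta\le e^{-cN}. \tag{6.1}$$

Lemma 3.1(i) then gives $\rho^N\le C$ on that neighbourhood. Put

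$$g(s,y,\theta)=f\big(Nt_N+s,\ L(N)x_N+\sqrt{D(N)}\,y,\ \theta\big),\qquad\tilde\rho=\int_0^\infty g\,d\theta,$$

$$P=\int_{\delta N}^{N/\delta}g\,d\theta,\qquad H=\int_{\delta N}^{N/\delta}\frac{D(\theta)}{D(N)}\,g\,d\theta .$$

Then $g_s=\frac{D(\theta)}{D(N)}g_{yy}+g_{\theta\theta}+(1-\tilde\rho)g$. For $|s|,|y|\le cN$ and $\delta N/2\le\theta\le2N/\delta$, this equation is uniformly parabolic with bounded coefficients.

By the Hölder estimate and Harnack's inequality, the Hölder seminorm of $g$ on the unit cube around $(s,y,\theta)$ is at most $Cg(s+5,y,\theta)$. Integrating in $\theta$ shows that $P$ and $H$ are uniformly Hölder. Along a subsequence they converge to functions $\rho_\infty$ and $h_\infty$. By (6.1), also $\tilde\rho\to\rho_\infty$. Equation (3.3) gives (E1).

By symmetry of the generator,

$$\int\tilde\rho(t_2)\psi\,dy=\int\!\!\int_0^\infty g(t_1,y,\theta)\ \mathbb E\Big[\psi(Y_{t_2})\exp\int_{t_1}^{t_2}(1-\tilde\rho)(\sigma,Y_\sigma)\,d\sigma\Big]d\theta\,dy,$$

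where $Y$ is the space component of the diffusion started from $(y,\theta)$ at time $t_1$. The trait moves by $O(1)$ in bounded time. So, uniformly for $\theta\in[\delta N,N/\delta]$, $Y$ is asymptotically a Brownian motion with diffusivity $d=(\theta/N)^p$. The integrand is bounded, so the expectation equals $\Psi_d(t_1,y)+o(1)$.

The left side converges because $\tilde\rho\le C$ for $|y|\le cN$ and $\tilde\rho\le C\log N$ elsewhere. Fatou's lemma now gives (E2).

(ii) Choose $R_0$ so that $(1+D(\theta)/D(N))(\pi/2R_0)^2\le1/4$ for $\theta\le2N/\delta$. By Harnack's inequality there is $c_1>0$ such that, for $\theta\in[\delta N,N/\delta]$,

$$g(s+1,y,\theta')\ge c_1g(s,0,\theta)\qquad\text{whenever }|y|,\,|\theta'-\theta|\le R_0 .$$

Choose $\tau$ with $c_1^2e^{\tau/2}\ge2$, and consider the rectangle $[s+1,s+1+\tau]\times[-R_0,R_0]$.

- Suppose $\tilde\rho\le1/4$ on the rectangle. Compare $g$ with multiples of the subsolution $e^{\sigma/2}\cos\frac{\pi y}{2R_0}\cos\frac{\pi(\theta'-\theta)}{2R_0}$, where $\sigma$ denotes time. One more use of Harnack's inequality gives $g(s+\tau+2,0,\theta)\ge2g(s,0,\theta)$.
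- Otherwise $P\ge1/5$ at some point of the rectangle. Harnack's inequality then gives $P(s+\tau+2,0)\ge c_2>0$.

In both cases,

$$P(s+\tau+2,0)\ge\min\big(2P(s,0),\,c_2\big).$$

Since $m=0$ near $\mathcal C$, (4.7) and (6.1) give $P(s,0)\ge e^{-o(N)}$ for $|s|\le cN$, after decreasing $c$. Iterating over a time interval of length comparable to $N$ gives $P(0,0)\ge c_2$. The same argument applies on a compact neighbourhood of $\mathcal C$, so $\rho_\infty$ has a uniform positive lower bound on $\mathbb R^2$.

(iii) For every $\varepsilon>0$, the traits with $|\theta/N-\vartheta|>\varepsilon$ carry exponentially small mass. So $H-\vartheta^pP\to0$. ∎

**Corollary 6.2.** *The set $\Omega$ is saturated.*

*Proof.* Fix $\mathcal C$, $\varepsilon$ and $A$, and consider any limit $\rho_\infty$ from Lemma 6.1. Suppose that $|1-\rho_\infty(s,y)|>\varepsilon/8$ for some $|y|\le AR$. The Hölder bound then gives $\int_{|y|\le AR+1}(1-\rho_\infty(s,y))^2dy\ge c(\varepsilon)$.

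By Proposition 5.1, the set of such times $s\in[-R,R]$ has measure $o(R)$, uniformly over all limits. So for one large $R$, every limit satisfies the inequality in (4.4) with $\varepsilon/2$. Compactness gives (4.4) for large $N$. ∎

## 7. Proof of the theorem

From now on, (4.5) is used with the set $\Omega$ of §6. If $u(t,z)=0$, the corresponding path satisfies

$$K_{s,t}(\gamma)+J_{s,t}(\gamma,\Omega)\le t-s\qquad(0\le s\le t). \tag{7.1}$$

### Step 1. Slow individuals are rare outside $S$

We show that $(t,x)\in\mathcal G$ whenever $t>0$ and $x\notin S$.

Suppose instead that $u(\bar t,\bar x,0)=0$ with $\bar x\notin S$. Choose $k>0$ with $|\bar x|_S>k\bar t$. Maximize $|x|_S-kt$ over the set $\{0<t\le\bar t,\ u(t,x,0)=0\}$. By (4.8), the maximum is attained at some point $(t_1,x_1)$, and it is positive. By maximality, the cone

$$\{(s,x):0<s<t_1,\ |x-x_1|<k(t_1-s)\}$$

lies in $\mathcal G$.

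Let $\gamma$ be the path of Lemma 4.2 ending at $(x_1,0)$ at time $t_1$. By (7.1) and (2.2), $|x(s)-x_1|\le\bar\alpha(t_1-s)^\beta$. Since $\beta>1$, the path lies in the cone for $s$ close to $t_1$. On the other hand, $|x(0)-x_1|\ge|x_1|_S>kt_1$. So there is a last time $t_0\in(0,t_1)$ with $|x(t_0)-x_1|=k(t_1-t_0)$.

On $(t_0,t_1)$ the path lies in $\mathcal G$. It is therefore outside $\Omega$ exactly when $s\le T(x(s))$. Let $J$ be the measure of these times. Let $\tilde\gamma$ be obtained from $\gamma|_{[t_0,t_1]}$ by replacing $\theta$ with its running maximum. By (4.5) and (4.9),

$$u(t_0,\gamma(t_0))+K_{t_0,t_1}(\gamma)-J\ \le\ 0\ \le\ u(t_1,\tilde\gamma(t_1))\ \le\ u(t_0,\gamma(t_0))+K(\tilde\gamma)-J .$$

Thus $K_{t_0,t_1}(\gamma)\le K(\tilde\gamma)$, which forces $\theta$ to be nondecreasing on $[t_0,t_1]$. Since $\theta(t_1)=0$, the trait vanishes on this interval. Finite energy then makes $x$ constant there, contradicting the choice of $t_0$.

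We conclude that

$$\Omega\supset\{(t,x):x\notin S,\ t>T(x)\}. \tag{7.2}$$

### Step 2. The front cannot oscillate

Put

$$a=\inf_{x\notin S}\frac{|x|_S}{T(x)^\beta},\qquad b=\sup_{x\notin S}\frac{|x|_S}{T(x)^\beta}.$$

By (4.8) and the finiteness of $T$, we have $0\le a\le b\le\bar\alpha$ and $b>0$.

*Lower bound on $ab$.* Fix $x\notin S$ and let $t=(|x|_S/b)^{1/\beta}\le T(x)$. Follow a minimizing $b$-admissible path on $[0,t]$, reflected in space if $x<0$. By Lemma 2.1 it ends at $x$. Then wait there until time $T(x)$. The whole path satisfies $s\le T(x(s))$, so (4.9) and (2.1) give

$$0\le t\,(b/\alpha)^{2/\beta}-T(x).$$

Equivalently, $T(x)^\beta\le|x|_S\,b/\alpha^2$. Hence

$$ab\ge\alpha^2. \tag{7.3}$$

In particular, $a>0$.

*Upper bound on $ab$.* Fix $x\notin S$ and a trait $\theta$ with $u(T(x),x,\theta)=0$. Take the corresponding path from Lemma 4.2. Replace its space coordinate by the distance to $S$, which does not increase the energy. Rescale it to $[0,1]$ by the scaling of §2, with $\lambda=\mu=1/T(x)$.

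By (7.2), $\Omega$ contains $\{(s,y):0<|y|_S<as^\beta\}$. So (7.1) shows that the resulting path $\hat\gamma$ satisfies the hypotheses of Lemma 2.2, and

$$K(\hat\gamma)+|\{s:0<\hat x(s)<as^\beta\}|\le1,\qquad\hat\gamma(1)=\Big(\frac{|x|_S}{T(x)^\beta},\frac{\theta}{T(x)}\Big). \tag{7.4}$$

By Lemma 2.2, there is an $a$-admissible path with energy at most 1 and final position $|x|_S/T(x)^\beta$. By compactness, there is one with final position $b$.

Extend this last path as a constant up to the time $t_*=(b/a)^{1/\beta}$. It remains $a$-admissible. By (2.1) and (7.3),

$$1\ge K\ge t_*(a/\alpha)^{2/\beta}=(ab/\alpha^2)^{1/\beta}\ge1 .$$

So $ab=\alpha^2$, and the extended path is a minimizer. By Lemma 2.1, a minimizer reaches its final position only at the final time. Hence $t_*=1$, and $a=b=\alpha$. We have proved that

$$T(x)=(|x|_S/\alpha)^{1/\beta}\qquad(x\notin S). \tag{7.5}$$

### Step 3. One trait is selected

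We show that

$$u(t,x,\theta)=0\ \text{ and }\ x\notin S\quad\Longrightarrow\quad\theta=\eta\,T(x). \tag{7.6}$$

Suppose first that $t>T(x)$. Let $s^*$ be the last time at which the path of Lemma 4.2 is outside $\Omega$. By (4.5), the path is constant on $[s^*,t]$ and $u(s^*,x,\theta)=0$. By (7.2), $s^*=T(x)$. It therefore suffices to treat $t=T(x)$.

In that case consider the path $\hat\gamma$ in (7.4), with $a=\alpha$. If it were not admissible, Lemma 2.2 would give an $\alpha$-admissible path of energy less than 1, contradicting (2.1). So $\hat\gamma$ is a minimizer, and its final trait $\theta/T(x)$ equals $\eta$.

### Step 4. Conclusion

Formulas (7.5) and (7.6) do not depend on the subsequence chosen in §4. Their consequences below therefore hold as $N\to\infty$. Statements (a)–(c) follow by taking the rescaled time equal to 1. The inequalities $0<\alpha<\alpha_{\rm loc}$ were proved in §2.

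**(a)** For $x$ in a bounded set, use (4.7) and (7.5). If $|x|_S$ exceeds a large constant, (4.1) and (4.2) give

$$f^N(1,x,\theta)\le C_0e^N\,\mathbb P\big(|X_1-x|\ge|x|_S-1\big)\le e^{-N},$$

uniformly for $\theta\le4$. Larger traits are covered by (3.1).

**(b)** Let $(t_N,x_N)\to(t,x)$ with $t>0$ and $x\notin S$. By Step 1, Lemma 6.1 and (7.6), every local limit is a bounded solution on $\mathbb R^2$ of

$$\partial_s\rho_\infty=(\eta T(x))^p\,\partial_y^2\rho_\infty+\rho_\infty(1-\rho_\infty).$$

Comparison with the logistic equation, started at times tending to $-\infty$, gives $\rho_\infty\le1$. If $t>T(x)$, then $\inf\rho_\infty>0$, and the same comparison gives $\rho_\infty\equiv1$. Together with (a), this proves (b).

**(c)** This follows from (7.6), the locally uniform convergence of $u^N$, and (3.1).

**(d)** The bound is Lemma 3.1(i). Convergence outside $S$ follows from (4.7), (7.5) and the proof of (b). It remains to treat $x<0$ for front-like data.

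There, (4.9) gives $u(t,x,0)=0$. The equation for $u^N$ implies

$$r^N\le-u^N_t+N^{-1}\big(D_Nu^N_{xx}+u^N_{\theta\theta}\big).$$

Test this against $\varphi(t,x)\zeta(\theta)$. Here $\varphi\ge0$ is smooth with compact support in $\{t>0,\ x<0\}$, and $\zeta$ is a smooth probability density with compact support in $(0,\infty)$. Let $N\to\infty$, and then let the support of $\zeta$ shrink to $0$. This gives $\limsup\iint r^N\varphi\le0$.

By (3.3), (3.1) and Lemma 3.1(i), $\rho^Nr^N\to0$ in the sense of distributions. Since $(r^N)^2=r^N-\rho^Nr^N$, we obtain $\iint(r^N)^2\varphi\to0$. This completes the proof. ∎
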